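\documentclass[11pt]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mT}{\mathbb T}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The weak type constant of the discrete Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
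\noindent
Davis proved that the best constant in the weak type $(1,1)$ inequality for the Hilbert transform is $1.34688\ldots$ Ba\~nuelos and Kwa\'snicki, who showed that the discrete and the continuous Hilbert transform have the same $p$-norms, raised the problem whether they also share this constant. We prove that they do not: The constant of the discrete Hilbert transform lies between $1.3496$ and $1.4137$. In fact, no discretization by a Fourier multiplier has the constant of Davis.

\noindent
We also provide the correct discrete form of Davis's theorem: If the vertices and the edges of a level set are counted with equal weights, the sharp continuous weak type $(p,p)$ constants are recovered for all $1\leq p\leq 2$. If only vertices are counted, they are recovered for $p$ close to $2$ and exceeded for $p$ close to $1$.
\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

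\section{Introduction}\label{sec:intro}

Let us first recall where the problem comes from and then describe the contents of the individual sections. More on the history of sharp inequalities for discrete singular integrals can be found in the papers \cite{BK19,BK24} of Ba\~nuelos and Kwa\'snicki.

The Hilbert transform
\[\cH U(x):=\frac1\pi\,\textnormal{p.v.}\!\int_\mR\frac{U(y)}{x-y}\,dy\]
maps the real part of a holomorphic function in the upper half plane to its imaginary part. Kolmogorov discovered that conjugation is of weak type $(1,1)$ \cite{Ko25}, and Riesz proved that it is bounded on $L^p$ for $1<p<\infty$ \cite{Ri28}. The best constants came half a century later. Pichorides computed the $L^p$-norm \cite{Pi72}, and Davis showed that the weak type $(1,1)$ constant is \[D_1=\frac{\pi^2}{8\beta}=1.34688\ldots,\] where $\beta=0.915965\ldots$ is Catalan's constant \cite{Da74}. Janakiraman determined the weak type $(p,p)$ constants for all $1\leq p\leq2$ \cite{Ja04}.

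The two classical discrete analogs of $\cH$ are Hilbert's original transform and the Riesz--Titchmarsh transform,
\[Ha(n):=\frac1\pi\sum_{k\neq0}\frac{a(n-k)}{k}\qquad\textnormal{and}\qquad Ra(n):=\frac1\pi\sum_{k\in\mZ}\frac{a(n-k)}{k+1/2}.\]
The question whether discretization changes the best constants goes back to Titchmarsh \cite{Ti26}. Ba\~nuelos and Kwa\'snicki proved that $H$ and $\cH$ have the same $p$-norms \cite{BK19}. They obtained the corresponding result for $R$ when $p$ is an even integer \cite{BK24}, and sharp estimates of shifted transforms such as $R$ for all $1<p<\infty$ appear in a recent preprint of Long \cite{Lo26}.

One of the open problems at the end of \cite{BK19} is the counterpart for $p=1$: Is it true that
\begin{equation}\label{eq:conjecture}
\#\{n\in\mZ: |Ha(n)|\geq\lambda\}\leq\frac{D_1}{\lambda}\sum_{n\in\mZ}|a(n)|
\end{equation}
for all real sequences $a$ and all $\lambda>0$? The method of \cite{BK19} represents $Ha$ as an average of a martingale transform. Averaging does not increase $p$-norms, but it may enlarge level sets, so this method does not decide~\eqref{eq:conjecture}. For the discrete Riesz transforms on $\mZ^d$, the dependence of the weak type constants on the dimension was recently studied by Shao, Tang, and Xu \cite{STX26}. To our knowledge, the problem on $\mZ$ has remained open.

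One of our constructions has an analog in discrete complex analysis. Bobenko and G\"unther based their calculus on planar quad-graphs on the medial graph \cite{BG16}. It has one cell for each vertex and one for each face. A function enters their formulae as a constant on the cells of the first kind, and its derivative as a constant on the cells of the second kind. We use none of their theorems, but we extend sequences to the real line in a similar way.

In Section~\ref{sec:medial}, we compute the conjugate function of such an extension of $Ha$. The main observation is Proposition~\ref{prop:kernel}: For the medial extension, in contrast to the usual step function, this conjugate function is an average of $a$ with nonnegative weights. So the averaging acts on the input, where it is harmless. As a result, Theorem~\ref{th:medial} shows that \eqref{eq:conjecture} is true and sharp if the vertices and the edges of the level set are counted with weight $1/2$ each. The same kernel gives the upper bound $1.4137$ for the original problem and, for $p$ close to $2$, the exact weak type $(p,p)$ constant of $H$, see Theorem~\ref{th:upper}.

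Theorem~\ref{th:medial} also tells where to look for a counterexample: Its level set has to consist of many short runs. Section~\ref{sec:lower} constructs such sequences by adding a fast wave to a slowly varying conformal map. We prove in Theorem~\ref{th:main} that \eqref{eq:conjecture} is false, and that it stays false if $H$ is replaced by any other discretization of $\cH$ by a Fourier multiplier. Corollary~\ref{cor:summary} adds that $H$ and $R$ have different weak type $(1,1)$ constants. We do not determine the exact values of these two constants.

The elementary estimates of the kernel are postponed to the appendix.

\section{Upper bounds and the medial decomposition}\label{sec:medial}

Unless stated otherwise, all sequences and functions are real-valued, and $1\leq p\leq 2$.

\subsection{Basic definitions and notation}\label{sec:basics}

We fix the class of operators and the constants in Section~\ref{sec:constants}, and the two extensions of a sequence to $\mR$ in Section~\ref{sec:extensions}.

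\subsubsection{Weak type constants}\label{sec:constants}

The operator $\cH$ is the Fourier multiplier with symbol $-i\sgn\xi$. In particular, it is an isometry of $L^2(\mR)$ with $\cH^2=-\textnormal{Id}$. The only deep result that we need is the following theorem of Davis \cite{Da74} for $p=1$ and of Janakiraman \cite{Ja04} for $1\leq p\leq2$.

\begin{theorem}\label{th:Davis}
Define $D_p$ by
\[\frac1{D_p}=\frac1{2\pi}\int_0^{2\pi}\left|\frac2\pi\log\left|\cot\frac t2\right|\right|^p dt.\]
Then, $\lambda^p\,|\{x\in\mR:|\cH U(x)|\geq\lambda\}|\leq D_p\|U\|_p^p$ for all $U\in L^p(\mR)$ and $\lambda>0$. The constant is best possible.
\end{theorem}

\begin{definition}
A \textit{discretization} of $\cH$ is a Fourier multiplier $T$ on $\ell^2(\mZ)$ whose symbol $\sigma:(-\pi,\pi)\to\mC$ is bounded, continuous on $(0,\pi)$, and satisfies
\[\sigma(-\theta)=\overline{\sigma(\theta)}\qquad\textnormal{and}\qquad\lim_{\theta\searrow0}\sigma(\theta)=-i.\]
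Here, $\sigma(\theta)$ is the factor by which $T$ multiplies the frequency $e^{i\theta n}$.
\end{definition}

Both $H$ and $R$ are discretizations. Their symbols are
\[\sigma_H(\theta)=-i\sgn(\theta)\left(1-|\theta|/\pi\right)\qquad\textnormal{and}\qquad\sigma_R(\theta)=-i\sgn(\theta)\,e^{i\theta/2}.\]

\begin{definition}
For a sequence $h$ and $\lambda>0$, let $N_V(h,\lambda)$ be the number of $n\in\mZ$ with $|h(n)|\geq\lambda$. Let $N_E(h,\lambda)$ be the number of $n\in\mZ$ such that $h(n)$ and $h(n+1)$ are both at least $\lambda$ or both at most $-\lambda$.

For $0\leq\tau\leq1$, we denote by $C_p^\tau(T)$ the least constant $C\leq\infty$ such that
\[\lambda^p\big((1-\tau)N_V(Ta,\lambda)+\tau N_E(Ta,\lambda)\big)\leq C\|a\|_p^p\]
for all $\lambda>0$ and all finitely supported $a$. The \textit{weak type $(p,p)$ constant} of $T$ is $C_p(T):=C_p^0(T)$.
\end{definition}

Convergence in $\ell^p$ implies uniform convergence of the transforms, so the inequality extends to all $a\in\ell^p$. In this notation, \eqref{eq:conjecture} claims that $C_1(H)\leq D_1$. Since $N_E\leq N_V$, the constant $C_p^\tau(T)$ is nonincreasing in $\tau$.

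\subsubsection{Medial decomposition}\label{sec:extensions}

\begin{definition}
The \textit{medial decomposition} of $\mR$ consists of the \textit{vertex cells} $[n-\frac14,n+\frac14]$ and the \textit{edge cells} $[n+\frac14,n+\frac34]$, $n\in\mZ$. The \textit{medial extension} $\cM h$ of a sequence $h$ is the continuous function that equals $h(n)$ on the vertex cell of $n$ and has constant derivative on each edge cell. The \textit{step extension} $\cS h$ equals $h(n)$ on $(n-\frac12,n+\frac12)$.
\end{definition}

If $\rho$ denotes the uniform probability density on $[-\frac14,\frac14]$, then $\cM h=(\cS h)*\rho$. Moreover,
\begin{equation}\label{eq:levelsets}
|\{|\cS h|\geq\lambda\}|=N_V(h,\lambda)\quad\textnormal{and}\quad|\{|\cM h|\geq\lambda\}|\geq\tfrac12N_V(h,\lambda)+\tfrac12N_E(h,\lambda).
\end{equation}

\begin{remark}
The cells above are the intervals in which the horizontal line at height $1/4$ meets the faces of the medial graph of the square lattice $\mZ^2$. As in \cite{BG16}, each of the two kinds of cells carries half of the measure.
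\end{remark}

\subsection{The conjugate kernel}\label{sec:kernel}

\begin{definition}
Let $\delta$ be the unit mass at $0\in\mZ$. The \textit{conjugate kernel} is $\psi:=-\cH(\cS H\delta)\in L^2(\mR)$. For a finitely supported sequence $a$, we put \[\Psi a(x):=\sum_{k\in\mZ}a(k)\psi(x-k).\]
\end{definition}

By linearity and translation invariance,
\begin{equation}\label{eq:intertwining}
\cH(\Psi a)=\cS Ha\qquad\textnormal{and}\qquad\cH(\Psi a*\rho)=\cM Ha.
\end{equation}
To describe $\psi$, we write
\[J:=\left\{\tfrac32,\tfrac52,\tfrac72,\ldots\right\},\qquad w(x):=\frac1{x^2-1/4},\qquad L(x):=\log|2\cos\pi x|.\]
Note that $w(k+\frac12)=\frac1k-\frac1{k+1}$, so $\sum_{m\in J}w(m)=1$.

\begin{lemma}\label{lem:formula}
The function $\psi$ is even and has the following properties.
\begin{enumerate}
\item $\displaystyle\pi^2\psi(x)=\sum_{m\in J}w(m)\log\left|\frac{x^2-m^2}{x^2-1/4}\right|$. In particular, $\psi>0$ on $[-1,1]$.
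\item For $x>1/2$, $\pi^2\psi=w\cdot(1+L)+r$, where $r(x):=\int_x^\infty w'(t)L(t)\,dt$.
\item $|\psi(x)|\leq B(1+|L(x)|)/(1+x^2)$ for some constant $B$.
\item $\int_\mR\psi=1$, and $\sum_{k\in\mZ}\psi(x-k)=1$ for almost all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The Hilbert transform of the indicator function of $[s,t]$ is $\pi^{-1}\log|(x-s)/(x-t)|$. Combining the terms for $k$ and $-k$ in $\cS H\delta$, we get
\[\pi^2\psi(x)=\sum_{k=1}^\infty\frac1k\log\left|\frac{x^2-(k+1/2)^2}{x^2-(k-1/2)^2}\right|.\]
The series converges in $L^2$ and locally uniformly away from $\mZ+\frac12$. Summation by parts gives the formula. For $|x|\leq1$ and $m\in J$, we have $m^2-x^2\geq5/4>|x^2-1/4|$, so all terms are positive.

(ii) We differentiate (i) and use the partial fraction expansion of $L'(x)=-\pi\tan\pi x$:
\begin{equation}\label{eq:derivative}
\pi^2\psi'(x)=w(x)\sum_{m\in J}\frac{2x}{x^2-m^2}=w(x)\big(L'(x)-2xw(x)\big)=w(x)L'(x)+w'(x).
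\end{equation}
Hence, the two sides of (ii) have the same derivative away from $J$. Near $m\in J$, both differ from $w(m)\log|x-m|$ by a continuous function. So their difference is constant on $(\frac12,\infty)$. Since $r(x)=O(x^{-2})$, both sides belong to $L^2(1,\infty)$, and the constant is zero.

(iii) This follows from (i) for $|x|\leq1$ and from (ii) for $|x|\geq1$.

(iv) By (iii), $\psi$ is integrable, so $\hat\psi(\xi)=\int\psi(x)e^{-i\xi x}dx$ is continuous. If $\sigma_H$ is extended periodically, then almost everywhere
\[\hat\psi(\xi)=i\sgn(\xi)\,\sigma_H(\xi)\,\frac{\sin(\xi/2)}{\xi/2}.\]
Thus, $\hat\psi(0)=1$ and $\hat\psi(2\pi j)=0$ for all integers $j\neq0$. These numbers are the Fourier coefficients of $\sum_k\psi(\cdot-k)$.
\end{proof}

At each point of $J$, the kernel $\psi$ tends to $-\infty$. The first part of the next proposition says that the passage to the medial extension removes all negative values. The second part says that they are small to begin with. The proof is given in the appendix.

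\begin{proposition}\label{prop:kernel}
\begin{enumerate}
\item $\psi*\rho\geq0$.
\item $\|\psi\|_1<1.0496$.
\end{enumerate}
\end{proposition}

Although $\psi$ changes sign, $\Psi$ is a contraction for exponents near $2$. The substitution in the following proof is the one familiar from the Stroock--Varopoulos inequality.

\begin{proposition}\label{prop:contraction}
There is $p_0<2$ such that $\|\Psi a\|_p\leq\|a\|_p$ for all $p_0\leq p\leq2$ and all finitely supported $a$.
\end{proposition}
\begin{proof}
Let $p\geq3/2$, $\nu:=2/p$, and $P(t):=|t|^\nu\sgn t$. We write $a=P(f)$, so that $\|a\|_p^p=\|f\|_2^2$. The letter $\eta$ stands for varying positive quantities that depend only on $p$ and tend to zero as $p\to2$. For all real $t$,
\begin{equation}\label{eq:P}
|P(t)-t|\leq\eta(1+t^2)\qquad\textnormal{and}\qquad|P(1+t)-1-\nu t|\leq\eta t^2.
\end{equation}
Indeed, for large $|t|$ both left hand sides are $O(|t|^{4/3})$ uniformly in $p$. On bounded sets, the estimates follow by continuity, together with Taylor's formula near $t=0$ for the second one. Also, the concavity of $s\mapsto s^{p/2}$ gives $|t|^p\leq\frac p2t^2+1-\frac p2$. Therefore,
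\begin{equation}\label{eq:concave}
|t|^p\leq t^2+\eta\qquad\textnormal{and}\qquad|1+t|^p\leq1+pt+t^2.
\end{equation}

Let $\omega_j$ be the probability weights on $\mZ$ proportional to $1/(1+j^2)$. By Lemma~\ref{lem:formula}~(iii), there is a $1$-periodic function $W\geq1$, square integrable over a period, with $|\psi(x-k)|\leq W(x)\omega_{n-k}$ whenever $|x-n|<1/2$. Fix $n$ and such an $x$ at which $\sum_k\psi(x-k)=1$, and put
\[Y:=\Psi a(x),\qquad Z:=\Psi f(x),\qquad Q_n:=\sum_k\omega_{n-k}\big(f(k)-f(n)\big)^2.\]
We claim that
\begin{equation}\label{eq:pointwise}
|Y|^p\leq Z^2+\eta W^2Q_n.
\end{equation}
Both sides are even and homogeneous of degree two in $f$, and we may assume $f\neq0$.

If $Q_n\geq f(n)^2$, we normalize $Q_n=1$. Then, $\sum_k\omega_{n-k}f(k)^2\leq4$. Hence, $|Z|\leq2W$, and $|Y-Z|\leq\eta W$ by \eqref{eq:P}. Now, \eqref{eq:concave} yields $|Y|^p\leq Y^2+\eta\leq Z^2+\eta W^2$.

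If $Q_n<f(n)^2$, we normalize $f(n)=1$, so $Q_n<1$. Then, $Z=1+S$ with $|S|\leq W\sqrt{Q_n}$. By \eqref{eq:P}, $Y=1+\nu S+E$ with $|E|\leq\eta WQ_n$. Using \eqref{eq:concave} and $p\nu=2$,
\[|Y|^p\leq1+2S+pE+(\nu S+E)^2=Z^2+pE+(\nu^2-1)S^2+2\nu SE+E^2.\]
This proves \eqref{eq:pointwise}.

By \eqref{eq:intertwining}, $\|\Psi f\|_2=\|Hf\|_2$. Integration of \eqref{eq:pointwise} over $\mR$ therefore gives
\[\|\Psi a\|_p^p\leq\|Hf\|_2^2+\eta\sum_{n\neq k}\frac{(f(n)-f(k))^2}{(n-k)^2}.\]
The double sum is the quadratic form with symbol
\[\sum_{j\neq0}\frac{2(1-\cos j\theta)}{j^2}=2\pi|\theta|-\theta^2=\pi^2\left(1-|\sigma_H(\theta)|^2\right),\]
so it equals $\pi^2(\|f\|_2^2-\|Hf\|_2^2)$. As soon as $\pi^2\eta\leq1$, we obtain $\|\Psi a\|_p^p\leq\|f\|_2^2=\|a\|_p^p$.
\end{proof}

\subsection{Weak type inequalities}\label{sec:inequalities}

We can now state the \textit{discrete Davis inequality}.

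\begin{theorem}\label{th:medial}
For all $1\leq p\leq2$, $a\in\ell^p(\mZ)$, and $\lambda>0$,
\[\frac{N_V(Ha,\lambda)+N_E(Ha,\lambda)}2\leq\frac{D_p}{\lambda^p}\|a\|_p^p.\]
The constant $D_p$ is best possible.
\end{theorem}
\begin{proof}
We may assume that $a$ is finitely supported. Let $\varphi:=\psi*\rho$ and $U:=\Psi a*\rho=\sum_ka(k)\varphi(\cdot-k)$. By Proposition~\ref{prop:kernel}~(i) and Lemma~\ref{lem:formula}~(iv), the numbers $\varphi(x-k)$, $k\in\mZ$, are probability weights for almost every $x$, and $\int\varphi=1$. Jensen's inequality gives $\|U\|_p\leq\|a\|_p$. Since $\cH U=\cM Ha$ by \eqref{eq:intertwining}, the inequality follows from \eqref{eq:levelsets} and Theorem~\ref{th:Davis}. Its sharpness will be shown in Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}
A probability kernel is also central to the work of Ba\~nuelos and Kwa\'snicki \cite{BK19}. Their kernel is applied after the continuous transform, whereas $\varphi$ is applied before it. This is the reason why level sets can be treated here.
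\end{remark}

\begin{theorem}\label{th:upper}
\begin{enumerate}
\item $C_1(H)<1.4137$.
\item $C_p(H)=D_p$ for $p_0\leq p\leq2$, where $p_0<2$ is given by Proposition~\ref{prop:contraction}.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:levelsets}, \eqref{eq:intertwining}, and Theorem~\ref{th:Davis}, $\lambda^pN_V(Ha,\lambda)\leq D_p\|\Psi a\|_p^p$.

(i) We have $\|\Psi a\|_1\leq\|\psi\|_1\|a\|_1$. So Proposition~\ref{prop:kernel}~(ii) gives $C_1(H)\leq1.0496\,D_1<1.4137$.

(ii) Proposition~\ref{prop:contraction} gives $C_p(H)\leq D_p$. The opposite inequality is part of Proposition~\ref{prop:lower}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Suppose that $\lambda N_V(Ha,\lambda)\geq(1+\varepsilon)D_1\|a\|_1$. Then, Theorem~\ref{th:medial} implies
\[N_V-N_E\geq\frac{2\varepsilon}{1+\varepsilon}N_V.\]
The left hand side is the number of maximal runs of consecutive integers on which $Ha\geq\lambda$ or on which $Ha\leq-\lambda$. So a counterexample to \eqref{eq:conjecture} has to oscillate on the scale of the lattice. Section~\ref{sec:twoscale} provides a way to add such oscillations to a function on the circle. In Section~\ref{sec:slit}, we choose this function so that the oscillations cost nothing.

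\subsection{Sequences with two scales}\label{sec:twoscale}

Let $\mT:=\mR/2\pi\mZ$. For $u\in L^2(\mT)$, the conjugate function $\tilde u$ is obtained by multiplying the $k$th Fourier coefficient by $-i\sgn k$.

\begin{definition}
Let $T$ be a discretization with symbol $\sigma$, let $q\geq3$ be an integer, $\theta:=2\pi/q$, and $c\in\mC$. The corresponding \textit{wave} $b$ and its \textit{conjugate wave} $\tilde b$ are
\[b(n):=\re\left(ce^{i\theta n}\right)\qquad\textnormal{and}\qquad\tilde b(n):=\re\left(c\,\sigma(\theta)e^{i\theta n}\right).\]
We denote by $\langle\cdot\rangle$ the mean over $(t,n)\in\mT\times\mZ/q\mZ$.
\end{definition}

The following lemma is a variant of the transference arguments of de Leeuw \cite{dL65}, carried out at the frequencies $0$ and $\pm\theta$ simultaneously.

\begin{lemma}\label{lem:twoscale}
Let $u,\chi\in L^2(\mT)$, where $u$ has mean zero, and put $y(t,n):=\tilde u(t)+\chi(t)\tilde b(n)$. For uniformly distributed $(t,n)$, let $P_V$ be the probability that $|y(t,n)|\geq1$, and let $P_E$ be the probability that $y(t,n)$ and $y(t,n+1)$ are both at least $1$ or both at most $-1$. If $C:=C_p^\tau(T)$ is finite, then
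\[(1-\tau)P_V+\tau P_E\leq C\,\big\langle|u(t)+\chi(t)b(n)|^p\big\rangle.\]
\end{lemma}
\begin{proof}
Fix $0<\lambda<1$ and a Lipschitz function $\gamma:\mR\to[0,1]$ that vanishes on $(-\infty,\lambda]$ and equals $1$ on $[1,\infty)$. The function
\[g(y,y'):=(1-\tau)\gamma(|y|)+\tau\big(\gamma(y)\gamma(y')+\gamma(-y)\gamma(-y')\big)\]
is nonnegative and Lipschitz. By the definition of $C$, all finitely supported $a$ satisfy
\begin{equation}\label{eq:g}
\sum_ng\big(Ta(n),Ta(n+1)\big)\leq C\lambda^{-p}\|a\|_p^p.
\end{equation}
It suffices to prove
\begin{equation}\label{eq:goal}
\big\langle g\big(y(t,n),y(t,n+1)\big)\big\rangle\leq C\lambda^{-p}\big\langle|u(t)+\chi(t)b(n)|^p\big\rangle,
\end{equation}
because the left hand side is at least $(1-\tau)P_V+\tau P_E$, and $\lambda<1$ is arbitrary. Both sides of \eqref{eq:goal} depend continuously on $u,\chi\in L^2(\mT)$. Hence, we may assume that $u$ and $\chi$ are trigonometric polynomials.

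For a large multiple $N$ of $q$, consider the $N$-periodic sequence
\[s_N(n):=u(2\pi n/N)+\chi(2\pi n/N)\,b(n)=\sum_jc_je^{i\theta_jn}.\]
The sum is finite, and its coefficients do not depend on $N$. Its frequencies are of the form $2\pi k/N$ with $k\neq0$ or of the form $\pm\theta+2\pi k/N$, where $|k|$ is bounded. So $\sigma$ is continuous at each $\theta_j$. Put $\tilde s_N(n):=\sum_jc_j\sigma(\theta_j)e^{i\theta_jn}$.

Let $\mathbf 1_K$ be the indicator function of $\{1,\ldots,K\}$. By Plancherel's theorem,
\[\frac1K\left\|T\big(\mathbf 1_Ke^{i\theta_j\cdot}\big)-\sigma(\theta_j)\mathbf 1_Ke^{i\theta_j\cdot}\right\|_2^2\]
is the mean of $|\sigma-\sigma(\theta_j)|^2$ with respect to the Fej\'er kernel centered at $\theta_j$. It tends to zero as $K\to\infty$. By the Cauchy--Schwarz inequality, \[\sum_{n=1}^K\left|T(\mathbf 1_Ks_N)(n)-\tilde s_N(n)\right|=o(K).\]
We apply \eqref{eq:g} to $a=\mathbf 1_Ks_N$, keep only the terms with $1\leq n<K$, divide by $K$, and let $K\to\infty$. This gives
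\begin{equation}\label{eq:periodic}
\frac1N\sum_{n=1}^Ng\big(\tilde s_N(n),\tilde s_N(n+1)\big)\leq C\lambda^{-p}\,\frac1N\sum_{n=1}^N|s_N(n)|^p.
\end{equation}

As $N\to\infty$, we have $\sigma(2\pi k/N)\to-i\sgn k$ and $\sigma(\pm\theta+2\pi k/N)\to\sigma(\pm\theta)$. Thus, $\tilde s_N(n)-y(2\pi n/N,n)\to0$ uniformly in $n$. On each residue class modulo $q$, the two sides of \eqref{eq:periodic} become Riemann sums of continuous functions, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The slit strip}\label{sec:slit}

\begin{definition}
For $0\leq\alpha<\pi/2$ and $|\zeta|<1$, let
\[F_\alpha(\zeta):=\frac1\pi\log\frac{1+2\zeta\cos\alpha+\zeta^2}{1-2\zeta\cos\alpha+\zeta^2}=\frac4\pi\sum_{k\geq1\textnormal{ odd}}\frac{\cos k\alpha}k\,\zeta^k.\]
Its real part has the boundary values
\[u_\alpha(t):=\frac1\pi\log\left|\frac{\cos t+\cos\alpha}{\cos t-\cos\alpha}\right|.\]
Furthermore, let $\Omega_\alpha:=\{t\in\mT:|\cos t|>\cos\alpha\}$.
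\end{definition}

$F_0$ is the conformal map of the disk onto a strip, which is the extremal function of Davis \cite{Da74}. For $\alpha>0$, two half lines of the middle axis are removed from the strip, and $\Omega_\alpha$ is the part of the circle that is mapped to these slits.

\begin{lemma}\label{lem:slit}
The function $u_\alpha\in L^2(\mT)$ has mean zero. Up to sets of measure zero, the following is true.
\begin{enumerate}
\item $|\tilde u_\alpha|=1$ outside $\Omega_\alpha$.
\item On $\Omega_\alpha$, $\tilde u_\alpha=0$ and $|u_\alpha|\geq\frac2\pi\artanh(\cos\alpha)$.
\item $\langle|u_\alpha|\rangle\leq1/D_1-2\alpha^2/\pi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The power series shows that $u_\alpha$ is square integrable with mean zero and that
\[\tilde u_\alpha(t)=\frac4\pi\sum_{k\geq1\textnormal{ odd}}\frac{\cos k\alpha\,\sin kt}k=\frac{\sgn\sin(t+\alpha)+\sgn\sin(t-\alpha)}2.\]
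This gives (i) and the first half of (ii). On $\Omega_\alpha$, $|u_\alpha|$ is a decreasing function of $|\cos t|$, and its value at $t=0$ is the stated bound.

(iii) The sign of $u_\alpha$ is that of $\cos t$. Parseval's identity therefore yields
\[I(\alpha):=\langle|u_\alpha|\rangle=\frac8{\pi^2}\sum_{j=0}^\infty\frac{(-1)^j\cos(2j+1)\alpha}{(2j+1)^2}.\]
Hence, $I(0)=1/D_1$, and
\[I'(\alpha)=-\frac8{\pi^2}\operatorname{Im}\arctan\left(e^{i\alpha}\right)=-\frac4{\pi^2}\artanh(\sin\alpha)\leq-\frac{4\alpha}{\pi^2}.\qedhere\]
\end{proof}

Without a wave, we recover the continuous constants. This completes the proofs of Theorems~\ref{th:medial} and~\ref{th:upper}.

\begin{proposition}\label{prop:lower}
$C_p^\tau(T)\geq D_p$ for every discretization $T$, all $1\leq p\leq2$, and all $0\leq\tau\leq1$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:twoscale} with $\chi=0$ and $u=u_0=\frac2\pi\log|\cot(t/2)|$. Then, $P_V=P_E=1$ and $\langle|u_0|^p\rangle=1/D_p$.
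\end{proof}

\subsection{Failure of Davis's inequality on the lattice}\label{sec:failure}

\begin{theorem}\label{th:main}
\begin{enumerate}
\item Every discretization $T$ satisfies $C_1(T)>D_1$. Moreover, there is $p_1>1$, depending on $T$, such that $C_p(T)>D_p$ for $1\leq p<p_1$.
\item For the discrete Hilbert transform,
\[C_1(H)\geq\left(\frac{8\beta}{\pi^2}-\frac2{\pi^2\cosh^2\pi}\right)^{-1}>1.3496.\]
Also, $C_1^\tau(H)>D_1$ for all $\tau\leq0.07$.
\item For the Riesz--Titchmarsh transform, $C_1(R)\geq\sqrt2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Since $\sigma(\theta)\to-i$ as $\theta\searrow0$, there is a multiple $q$ of $4$ with $\sigma(2\pi/q)\neq0$. We choose the wave with
\[c:=\frac{e^{i\pi/q}}{\sigma(2\pi/q)\sin(\pi/q)},\qquad\textnormal{so that}\qquad\tilde b(n)=\frac{\cos\left((2n+1)\pi/q\right)}{\sin(\pi/q)}.\]
The zeros of the cosine are even multiples of $\pi/q$. Hence, $|\tilde b(n)|\geq1$ for all $n$. Let $A:=\max_n|b(n)|$, and define $\alpha\in(0,\pi/2)$ by $\cos\alpha=\tanh(\pi A/2)$. We apply Lemma~\ref{lem:twoscale} with $u=u_\alpha$ and with $\chi$ the indicator function of $\Omega_\alpha$.

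By Lemma~\ref{lem:slit}, $|y(t,n)|=1$ outside $\Omega_\alpha$ and $y(t,n)=\tilde b(n)$ on $\Omega_\alpha$. Thus, $P_V=1$, and
\begin{equation}\label{eq:lower}
C_p(T)\geq\big\langle|u_\alpha+\chi b|^p\big\rangle^{-1}.
\end{equation}
For $t\in\Omega_\alpha$, we have $|u_\alpha(t)|\geq A$. So adding $b(n)$ does not reverse the sign of $u_\alpha(t)$. Since $b$ has mean zero, the mean of $|u_\alpha(t)+b(n)|$ over $n$ is just $|u_\alpha(t)|$. Therefore,
\begin{equation}\label{eq:gain}
\big\langle|u_\alpha+\chi b|\big\rangle=\langle|u_\alpha|\rangle\leq\frac1{D_1}-\frac{2\alpha^2}{\pi^2}<\frac1{D_1}.
\end{equation}
This proves $C_1(T)>D_1$. The second statement follows because $D_p$ and the right hand side of \eqref{eq:lower} are continuous in $p$.

(ii) We take $q=4$. Then, $\sigma_H(\pi/2)=-i/2$ and $c=-2+2i$. For $n=0,1,2,3$,
\[b=(-2,-2,2,2)\qquad\textnormal{and}\qquad\tilde b=(1,-1,-1,1).\]
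So $A=2$ and $\alpha>\sin\alpha=1/\cosh\pi>0.08626$. Now, \eqref{eq:lower} and \eqref{eq:gain} give the stated bound. Numerically, $8\beta/\pi^2<0.742454$ and $2/(\pi^2\cosh^2\pi)>0.001507$, and $1.3496\cdot0.740947<1$.

The set $\Omega_\alpha$ has normalized measure $2\alpha/\pi$, and $\tilde b$ changes sign on every second edge. Hence, $P_E=1-\alpha/\pi$, and Lemma~\ref{lem:twoscale} yields
\[C_1^\tau(H)\geq D_1\,\frac{1-\tau\alpha/\pi}{1-2D_1\alpha^2/\pi^2}.\]
This is larger than $D_1$ if $\tau<2D_1\alpha/\pi$, and $2D_1\alpha/\pi>0.07$.

(iii) For $q=4$, the wave from (i) has $c=i\sqrt2$, so $b=(0,-\sqrt2,0,\sqrt2)$. We apply Lemma~\ref{lem:twoscale} with $u=0$ and $\chi=1$. Then, $P_V=1$ and $\langle|b|\rangle=1/\sqrt2$.
\end{proof}

Together with Theorem~\ref{th:upper}~(i), we obtain the answer to the problem of Ba\~nuelos and Kwa\'snicki.

\begin{corollary}\label{cor:summary}
Inequality~\eqref{eq:conjecture} is false. More precisely,
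\[D_1<1.3496<C_1(H)<1.4137<\sqrt2\leq C_1(R).\]
\end{corollary}

\begin{remark}
The wave has no smooth counterpart. A function on the circle that jumps from $1$ to $-1$ has an unbounded conjugate function, whereas the conjugate of $\tilde b$ is bounded. In the language of \cite{BG16}, the wave in (ii) is a boundary layer: The function that equals $i^n$ at $n\in\mZ$ and vanishes on all higher rows of $\mZ+i\mZ$ satisfies the discrete Cauchy--Riemann equation on each square of the upper half plane.

By Theorems~\ref{th:medial} and~\ref{th:main}, the equality $C_1^\tau(H)=D_1$ holds for $\tau\geq1/2$ and fails for $\tau\leq0.07$. We do not know the threshold in $\tau$. Neither do we know the set of all $p$ between $p_1$ and $p_0$ with $C_p(H)=D_p$.
\end{remark}

\appendix
\numberwithin{theorem}{section}

\section{Appendix: Estimates of the conjugate kernel}\label{sec:appendix}

It remains to prove Proposition~\ref{prop:kernel}. Both of its parts follow from one pointwise bound. For $m\in J$, we write
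\[\ell(s):=L(m+s)=\log|2\sin\pi s|\qquad\textnormal{and}\qquad v(m):=-w'(m)=2m\,w(m)^2.\]
Since $v(k+\frac12)=\frac1{k^2}-\frac1{(k+1)^2}$, we have $\sum_{m\in J}v(m)=1$. Also, $v(m)\leq\frac32w(m)$. On $(\frac12,\infty)$, the functions $w$, $-w'$, and $w''$ are positive and decreasing, because $w(x)=\int_{-1/2}^{1/2}(x+t)^{-2}dt$.

\begin{lemma}\label{lem:pointwise}
For $m\in J$ and $0<s\leq1/2$,
\begin{align*}
\pi^2\psi(m+s)&\geq w(m)\big(1+\ell(s)\big)-2v(m)s,\\
\pi^2\psi(m-s)&\geq w(m)\big(1+\ell(s)\big)+v(m)s.
\end{align*}
\end{lemma}
\begin{proof}
Let $E(s):=\pi^2\psi(m+s)-w(m)(1+\ell(s))$ for $0<|s|\leq1/2$. By Lemma~\ref{lem:formula}~(ii), $E(s)\to r(m)$ as $s\to0$. We first check that $r(m)\geq0$.

The function $\Lambda(s):=\int_0^s\ell$ is $1$-periodic and satisfies $\Lambda(1-s)=-\Lambda(s)$. On $[0,\frac12]$, it is convex and vanishes at both ends, so it is nonpositive there. Integration by parts gives
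\[r(m)=-\int_0^\infty w''(m+s)\Lambda(s)\,ds=\sum_{j=0}^\infty\int_0^{1/2}\big(w''(m+j+s)-w''(m+j+1-s)\big)|\Lambda(s)|\,ds\geq0.\]

Next, \eqref{eq:derivative} yields
\[E'(s)=\big(w(m+s)-w(m)\big)\pi\cot\pi s+w'(m+s).\]
For $s>0$, we have $0\leq w(m)-w(m+s)\leq v(m)s$ and $0\leq\pi s\cot\pi s\leq1$. Thus, $E'(s)\geq-2v(m)$. For $s<0$, the first term is nonpositive, so $E'(s)\leq-v(m)$. Integrating from $0$ proves both inequalities.
\end{proof}

In particular, for $m\in J$ and $0<|s|\leq1/2$,
\begin{equation}\label{eq:kappa}
\pi^2\psi(m+s)\geq w(m)\kappa(s),\qquad\textnormal{where}\quad\kappa(s):=1+\ell(s)-3\max(s,0).
\end{equation}
On each of the intervals $[-\frac12,0)$ and $(0,\frac12]$, the function $\kappa$ is concave, tends to $-\infty$ at $0$, and is positive at the other end. So it changes sign exactly once on each of them.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
(i) We have to show that $\psi$ has a nonnegative integral over every interval of length $1/2$. We cut the interval at the integers. Pieces inside $[-1,1]$ are covered by Lemma~\ref{lem:formula}~(i). By symmetry and \eqref{eq:kappa}, it remains to show that $\kappa$ has a nonnegative integral over
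\[\left[z-\tfrac12,z\right],\qquad\left[z,\tfrac12\right],\qquad\textnormal{and}\qquad\left[-\tfrac12,-z\right]\qquad\textnormal{for all }0\leq z\leq\tfrac12.\]

The function $\Phi(z):=\int_{z-1/2}^z\ell$ satisfies $\Phi'(z)=\log\tan\pi z$ and $\Phi''(z)=2\pi/\sin2\pi z\geq6$. Furthermore, $\Phi'(\frac14)=0$, and $\Phi(\frac14)=-\beta/\pi$ by the classical formula $\int_0^{\pi/4}\log(2\sin x)\,dx=-\beta/2$. Hence,
\[\int_{z-1/2}^z\kappa\geq\frac12-\frac\beta\pi+3\left(z-\frac14\right)^2-\frac32z^2=\frac5{16}-\frac\beta\pi+\frac32\left(z-\frac12\right)^2>0.\]
In particular, $\int_0^{1/2}\kappa>0$. As a function of $z$, $\int_z^{1/2}\kappa$ first increases and then decreases to zero, so it is nonnegative. The same argument applies to $[-\frac12,-z]$.

(ii) We write $f_-:=\max(-f,0)$. For $0<s\leq0.06$, we have $\sin\pi s\geq0.994\,\pi s$, and therefore $1+\ell(s)\geq\log(s/0.059)$. Since $\ell$ is increasing on $(0,\frac12]$,
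\[\int_0^{1/2}(1+\ell)_-\leq\int_0^{0.059}\log\frac{0.059}s\,ds=0.059.\]

Because $\kappa(0.075)>0.01$, the function $\psi(m+s)$ is nonnegative for $0.075\leq s\leq1/2$. So the first inequality of Lemma~\ref{lem:pointwise} gives
\[\pi^2\int_0^{1/2}\psi_-(m+s)\,ds\leq0.059\,w(m)+0.075^2\,v(m).\]
For $0<s\leq0.05$, we have $1+\ell(s)\leq1+\log(\pi/10)<-0.15$ and $v(m)s\leq0.075\,w(m)$. The right hand side of the second inequality of Lemma~\ref{lem:pointwise} is therefore negative for these $s$. It follows that
\[\pi^2\int_0^{1/2}\psi_-(m-s)\,ds\leq0.059\,w(m)-\tfrac12\cdot0.05^2\,v(m).\]

Summing over $m\in J$, we obtain $\pi^2\int_1^\infty\psi_-\leq0.122375$. Finally, $\psi$ is even, positive on $[-1,1]$, and has integral one. Thus,
\[\|\psi\|_1=1+4\int_1^\infty\psi_-\leq1+\frac{0.4895}{\pi^2}<1.0496.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK19} R.~Ba\~nuelos and M.~Kwa\'snicki. On the $\ell^p$-norm of the discrete Hilbert transform. \textit{Duke Math. J.}, 168:471--504, 2019.

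\bibitem{BK24} R.~Ba\~nuelos and M.~Kwa\'snicki. The $\ell^p$ norm of the Riesz--Titchmarsh transform for even integer $p$. \textit{J. London Math. Soc.}, 109:e12888, 2024.

\bibitem{BG16} A.I.~Bobenko and F.~G\"unther. Discrete complex analysis on planar quad-graphs. In \textit{Advances in Discrete Differential Geometry}, pages 57--132. Springer, 2016. arXiv:1505.05673.

\bibitem{Da74} B.~Davis. On the weak type $(1,1)$ inequality for conjugate functions. \textit{Proc. Amer. Math. Soc.}, 44:307--311, 1974.

\bibitem{dL65} K.~de~Leeuw. On $L_p$ multipliers. \textit{Ann. of Math.}, 81:364--379, 1965.

\bibitem{Ja04} P.~Janakiraman. Best weak-type $(p,p)$ constants, $1\leq p\leq2$, for orthogonal harmonic functions and martingales. \textit{Illinois J. Math.}, 48:909--921, 2004.

\bibitem{Ko25} A.N.~Kolmogorov. Sur les fonctions harmoniques conjugu\'ees et les s\'eries de Fourier. \textit{Fund. Math.}, 7:24--29, 1925.

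\bibitem{Lo26} Z.~Long. Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections. arXiv:2610.10158, 2026.

\bibitem{Pi72} S.K.~Pichorides. On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov. \textit{Studia Math.}, 44:165--179, 1972.

\bibitem{Ri28} M.~Riesz. Sur les fonctions conjugu\'ees. \textit{Math. Z.}, 27:218--244, 1928.

\bibitem{STX26} J.~Shao, H.~Tang, and Z.~Xu. Optimal dimension-dependent $\ell^p$ and $\ell^{1,\infty}$ estimates of the discrete Riesz transforms. arXiv:2606.19841, 2026.

\bibitem{Ti26} E.C.~Titchmarsh. Reciprocal formulae involving series and integrals. \textit{Math. Z.}, 25:321--347, 1926.

\end{thebibliography}

\end{document}
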